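\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\diag}{diag}

\title[Minimal acceleration by counting zeros]{Minimal acceleration and premonotonicity by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Avila, Xia and Xu recently proved that a real-analytic $\SL(2,\R)$ cocycle of degree $d\ne0$ over an irrational rotation has acceleration $|d|$ exactly when it is premonotonic. We give a short proof of their theorem. The hyperbolic frame of the complexified cocycle and its mirror image define a vector bundle on the Riemann sphere. Two real sections of this bundle give the change of coordinates, and the argument principle shows that long iterates are monotonic in these coordinates. The same argument covers all irrational frequencies, both signs of the degree, and both zero and positive Lyapunov exponent.
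\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be irrational and let $A$ be a real-analytic map from $\T=\R/\Z$ to $\SL(2,\R)$. The cocycle $(\alpha,A)$ is the skew product $(x,v)\mapsto(x+\alpha,A(x)v)$. Choose $h>0$ so that $A$ is holomorphic on $|\Im z|<h$. For $|y|<h$, put $A_y(x)=A(x+iy)$ and
\[
A_n(z)=A(z+(n-1)\alpha)\cdots A(z),\qquad
L(\alpha,A_y)=\lim_{n\to\infty}\frac1n\int_\T\log\|A_n(x+iy)\|\,dx.
\]
The Lyapunov exponent $L(\alpha,A_y)$ is convex in $y$. Its normalized right derivative
\[
\omega(\alpha,A)=\lim_{y\downarrow0}\frac{L(\alpha,A_y)-L(\alpha,A)}{2\pi y}
\]
is Avila's acceleration \cite{Av15}. The same definitions apply to $\SL(2,\C)$-valued maps.

Write $R_\theta$ for the rotation through the angle $2\pi\theta$. The degree $d=\deg A$ is the integer for which $A$ is homotopic to $x\mapsto R_{dx}$. Thus $A(x)v$ makes $d$ turns around the origin for each $v\in\R^2\setminus\{0\}$. Monotonicity requires this motion never to stop: a map $C\in C^1(\T,\SL(2,\R))$ is \emph{strictly monotonic} if
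\begin{equation}\label{eq:mono}
\frac{d}{dx}\arg(C(x)v)=\frac{\det(C(x)v,C'(x)v)}{\|C(x)v\|^2}\ne0
\qquad(x\in\T,\ v\in\R^2\setminus\{0\}).
\end{equation}
By connectedness, this derivative then has a constant sign, which is the sign of $\deg C$.

\begin{definition}[\cite{AK15}]
We call $(\alpha,A)$ \emph{premonotonic} if $x\mapsto B(x+N\alpha)A_N(x)B(x)^{-1}$ is strictly monotonic for some $N\ge1$ and some gauge $B\in C^1(\T,\SL(2,\R))$.
\end{definition}

Avila and Krikorian \cite{AK15} introduced this class. They proved rigidity at zero Lyapunov exponent and analytic dependence of the exponent on the cocycle, with no Diophantine assumption. Avila \cite{Av15} observed that their results give $\omega(\alpha,A)=|d|$ for premonotonic cocycles. He asked whether $\omega(\alpha,A)\ge|d|$ in general, and whether, for $d\ne0$, only premonotonic cocycles attain equality. Xia and Xu \cite{XX26} answered both questions. The purpose of this paper is to give a simpler proof of their main result.

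\begin{theorem}[{Xia--Xu \cite[Theorem~1.2]{XX26}}]\label{thm:main}
Suppose that $\alpha$ is irrational and that $A\in C^\omega(\T,\SL(2,\R))$ has degree $d\ne0$. Then $\omega(\alpha,A)=|d|$ if and only if $(\alpha,A)$ is premonotonic. In that case, one real-analytic gauge makes all sufficiently long iterates strictly monotonic.
\end{theorem}

The difficulty is to find the gauge. The proof in \cite{XX26}, which is the only earlier one we know, has two cases. For $L(\alpha,A)=0$, it uses a rigidity theorem for stationary points of the Lyapunov exponent. For $L(\alpha,A)>0$, it obtains a positive connection from Hahn--Banach separation, the structure of invariant matrix measures, and resolvent estimates for a scattering operator. Integrating the connection gives a gauge with monodromy. The monodromy is first adjusted to a quarter-turn and then removed by means of a Blaschke majorant.

None of these steps is needed below. Apart from elementary complex analysis, we use two theorems of Avila, which are also the starting point of \cite{XX26}, and the Birkhoff--Grothendieck theorem. We use no result of \cite{XX26}. That paper also contains results on connections and on path connectedness, which we do not revisit.

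\subsection*{Main ideas of the proof}
Suppose first that $A$ is a trigonometric polynomial with Fourier support in $[-|d|,|d|]$. For real unit vectors $v,w$, the function $\det(A(x)v,w)$ has at most $2|d|$ zeros, counted with multiplicity. Since $A(x)v$ makes $d$ turns, it also has at least $2|d|$ distinct real zeros. All its zeros are therefore simple, and this is strict monotonicity. This model case is treated, by a different count, in \cite[Appendix~A]{XX26}.

We look for coordinates in which the same count applies to $A_n$ in general. If $\omega(\alpha,A)=|d|$, a holomorphic frame $V$ diagonalizes the cocycle on an annulus above the real circle. We consider the real-analytic vector functions $p:\T\to\R^2$ for which $V^{-1}p$ continues holomorphically all the way to $i\infty$. They are the real sections of a rank-two bundle of degree zero on the sphere, so they form a space of dimension at least two. For two of them, the expanding multiplier allows $\det(A_n(z)p(z),q(z+n\alpha))$ at most $2n|d|$ zeros near the real circle, while the degree forces at least $2n|d|$ zeros on it. Taking $q=p$ shows that nonzero sections do not vanish on $\T$, so two of them form a frame. Taking general $p$ and $q$ shows that $A_n$ is strictly monotonic in this frame.

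Zero counts have been related to the acceleration before, notably by Han and Schlag \cite{HS22}. Reading the winding number of a matrix coefficient of $A_n$ from its dominant term is a step in \cite[Lemma~6.1]{XX26}, where it is applied after the gauge has been found. Here it also serves to construct the gauge. The gluing is in the spirit of Birkhoff's approach to polynomial normal forms for linear differential systems \cite{Bir13b} and of the straightening theorem of Douady and Hubbard \cite{DH85}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the standard tools. Section~\ref{sec:gauge} constructs the gauge, and Section~\ref{sec:converse} proves the converse implication together with the bound $\omega(\alpha,A)\ge|d|$. Appendix~\ref{app:fourier}, which is not needed for the theorem, shows that for Diophantine frequencies the construction reduces $A$ exactly to the model case.

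\section{Winding numbers, degree, and the hyperbolic frame}\label{sec:prelim}

All functions of $z$ are defined on subsets of the cylinder $\C/\Z$. The coordinate $e^{2\pi iz}$ identifies $(\C/\Z)\cup\{\pm i\infty\}$ with the Riemann sphere, sending $i\infty$ to $0$. Zeros are counted with multiplicity unless they are said to be distinct.

\subsection{Two ways to count zeros}

If $f$ is holomorphic and nonvanishing near the circle $\Im z=y$, let $\wind_yf$ be the winding number of $x\mapsto f(x+iy)$. By the Cauchy--Riemann equations,
\begin{equation}\label{eq:mean}
\frac d{dy}\int_\T\log|f(x+iy)|\,dx=-2\pi\wind_yf.
\end{equation}
For such $f$, the argument principle takes the following two forms.
\begin{enumerate}
\item[(Z1)] If $f$ is holomorphic near the disk $\{\Im z\ge y\}\cup\{i\infty\}$, then it has $\wind_yf$ zeros there. In particular, $\wind_yf\ge0$.
\item[(Z2)] If $y>0$ and $f$ is holomorphic near $|\Im z|\le y$ and real on $\T$, then it has $-2\wind_yf$ zeros there. Indeed, the number of zeros is $\wind_{-y}f-\wind_yf$, and $f(x-iy)=\overline{f(x+iy)}$.
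\end{enumerate}
Lower bounds for the number of real zeros come from the degree.

\begin{lemma}\label{lem:degree}
Let $C:\T\to\SL(2,\R)$ be continuous of degree $k$, and let $E,F:\T\to\R\mathbb P^1$ be homotopic continuous maps. Then the angle $\theta(x)\in\R/\pi\Z$ from $F(x)$ to $C(x)E(x)$ takes each value at $2|k|$ or more distinct points of $\T$.
\end{lemma}
\begin{proof}
Deform $C$ to $x\mapsto R_{kx}$ and $F$ to $E$. This deforms $\theta$ to $x\mapsto2\pi kx$, so a lift of $\theta$ changes by $2\pi k$ over one period. Now apply the intermediate value theorem.
\end{proof}

\subsection{A diagonalizing frame above the real circle}

We use the following two results of Avila \cite[Theorems~5 and~6]{Av15}. Let $\alpha$ be irrational and $D\in C^\omega(\T,\SL(2,\C))$.
\begin{enumerate}
\item[(A1)] The acceleration $\omega(\alpha,D)$ is an integer.
\item[(A2)] If $L(\alpha,D)>0$ and $y\mapsto L(\alpha,D_y)$ is affine near $0$, then $(\alpha,D)$ is uniformly hyperbolic. That is, there are an analytic invariant splitting $\C^2=E^u(x)\oplus E^s(x)$ into lines and an integer $m\ge1$ such that $D_m(x)$ strictly expands $E^u(x)$ and strictly contracts $E^s(x)$ for every $x\in\T$.
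\end{enumerate}
The next lemma is a standard consequence. It is the only step in which irrationality is used.

\begin{lemma}\label{lem:frame}
Suppose that $\omega=\omega(\alpha,A)>0$. There are an annulus $\Omega=\{a<\Im z<b\}$ with $0<a<b<h$ and holomorphic maps $V:\Omega\to\SL(2,\C)$ and $\lambda:\Omega\to\C\setminus\{0\}$ such that
\begin{equation}\label{eq:diag}
A(z)V(z)=V(z+\alpha)\diag\bigl(\lambda(z),\lambda(z)^{-1}\bigr),
\qquad \wind_y\lambda=-\omega\quad(a<y<b).
\end{equation}
Moreover, the products $\lambda_n(z)=\prod_{j=0}^{n-1}\lambda(z+j\alpha)$ tend to infinity uniformly on $\Omega$.
\end{lemma}
\begin{proof}
The right derivative of $y\mapsto L(\alpha,A_y)$ is right-continuous by convexity and takes values in $2\pi\Z$ by (A1). Hence, for some $\eta\in(0,h)$,
\begin{equation}\label{eq:affine}
L(\alpha,A_y)=L(\alpha,A)+2\pi\omega y>0\qquad(0<y<\eta).
\end{equation}
Thus (A2) applies on the circle $\Im z=\eta/2$. Two analytic curves cannot cover $\C\mathbb P^1$, so there is a basis $e_1,e_2$ of $\C^2$, with determinant one, such that neither $E^u$ nor $E^s$ ever equals $\C e_1$. These lines are then spanned by $\varphi e_1+e_2$ and $\psi e_1+e_2$, where $\varphi,\psi$ are analytic and nowhere equal. Let $V$ have the columns $\varphi e_1+e_2$ and $(\psi e_1+e_2)/(\varphi-\psi)$.

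On the circle, $\det V=1$, and the first identity in \eqref{eq:diag} holds with an analytic $\lambda$ such that $|\lambda_m|>1$. Continue $V$ and $\lambda$ to an annulus $\Omega\subset\{0<\Im z<\eta\}$ so thin that $\inf_\Omega|\lambda|>0$ and $\inf_\Omega|\lambda_m|>1$. Then $\inf_\Omega|\lambda_n|\to\infty$, and therefore $L(\alpha,A_y)=\int_\T\log|\lambda(x+iy)|\,dx$ for $a<y<b$. Comparing \eqref{eq:mean} with \eqref{eq:affine} gives $\wind_y\lambda=-\omega$.
\end{proof}

\section{Construction of the gauge}\label{sec:gauge}

In this section we assume that $\omega(\alpha,A)=|d|>0$, and we fix $\Omega$, $V$ and $\lambda$ as in Lemma~\ref{lem:frame}.

\subsection{A vector bundle on the sphere}

Cover the sphere by the open sets
\[
U_+=\{\Im z>a\}\cup\{i\infty\},\qquad
U_0=\{|\Im z|<b\},\qquad
U_-=\{\Im z<-a\}\cup\{-i\infty\}.
\]
Let $\Gamma$ be the real vector space of holomorphic maps $p:U_0\to\C^2$ such that $p(\T)\subset\R^2$ and $V^{-1}p$ extends holomorphically from $\Omega=U_0\cap U_+$ to $U_+$. We write this extension as
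\[
V^{-1}p=(p^u,p^s)^T.
\]

The Birkhoff--Grothendieck theorem \cite{Bir13a,Gro57} states that every holomorphic vector bundle on the Riemann sphere is a direct sum of line bundles $\OO(k)$, $k\in\Z$. Recall that the holomorphic sections of $\OO(k)$ form a space of dimension $\max(k+1,0)$.

\begin{lemma}\label{lem:dim}
We have $\dim_\R\Gamma\ge2$.
\end{lemma}
\begin{proof}
Write $f^\#(z)=\overline{f(\bar z)}$, with conjugation taken entrywise. Since $U_+$ and $U_-$ are disjoint, the transition matrices $V$ and $V^\#$ define a holomorphic bundle of rank two on the sphere. Its sections are the triples $(p_+,p_0,p_-)$ of holomorphic maps from $U_+,U_0,U_-$ to $\C^2$ such that
\[
p_0=Vp_+\ \text{ on }U_0\cap U_+,\qquad
p_0=V^\#p_-\ \text{ on }U_0\cap U_-.
\]
Both transition matrices have determinant one, so the bundle is $\OO(k)\oplus\OO(-k)$ for some $k\ge0$. For every such $k$, the space of sections has complex dimension at least two.

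The map $(p_+,p_0,p_-)\mapsto(p_-^\#,p_0^\#,p_+^\#)$ is an antilinear involution of this space. Its fixed vectors therefore form a real space of dimension at least two. A fixed triple is determined by $p_0$, and $p_0\in\Gamma$.
\end{proof}

\subsection{Zeros of matrix coefficients}

For $p,q\in\Gamma$ and $n\ge1$, set
\[
\Delta_n^{p,q}(z)=\det\bigl(A_n(z)p(z),\,q(z+n\alpha)\bigr).
\]
This function is holomorphic on $U_0$ and real on $\T$. On $\Omega$, \eqref{eq:diag} and $\det V=1$ give
\begin{equation}\label{eq:expand}
\Delta_n^{p,q}(z)=\lambda_n(z)\,p^u(z)\,q^s(z+n\alpha)-\lambda_n(z)^{-1}p^s(z)\,q^u(z+n\alpha).
\end{equation}

\begin{lemma}\label{lem:count}
Let $a<y<b$. Suppose that, on the circle $\Im z=y$, the moduli of $p^u,p^s,q^u,q^s$ lie in $[K^{-1},K]$ and $|\lambda_n|>K^2$. Then the number of zeros of $\Delta_n^{p,q}$ in $|\Im z|<y$ is
\[
2n|d|-2\wind_yp^u-2\wind_yq^s.
\]
\end{lemma}
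\begin{proof}
On this circle, the first term in \eqref{eq:expand} has modulus greater than one, and the second has modulus less than one. Hence $\wind_y\Delta_n^{p,q}=-n|d|+\wind_yp^u+\wind_yq^s$, and (Z2) applies.
\end{proof}

\begin{lemma}\label{lem:nonvanishing}
If $p\in\Gamma\setminus\{0\}$, then $p$ has no zeros on $\T$, and $p^u$ and $p^s$ have no zeros in $U_+$.
\end{lemma}
\begin{proof}
Let $r<\infty$ be the number of distinct zeros of $p$ on $\T$. Dividing by a power of $x-x_0$ near each zero $x_0$, we extend the line $\R p(x)$ to a continuous map $E:\T\to\R\mathbb P^1$. If $\theta_n(x)$ is the angle from $E(x+n\alpha)$ to $A_n(x)E(x)$, then
\[
|\Delta_n^{p,p}(x)|=\|A_n(x)p(x)\|\,\|p(x+n\alpha)\|\,|\sin\theta_n(x)|\qquad(x\in\T).
\]
Since $\deg A_n=nd$, Lemma~\ref{lem:degree} shows that $\theta_n$ is surjective and has at least $2n|d|$ distinct zeros. Surjectivity gives $\Delta_n^{p,p}\not\equiv0$. Every zero of $\theta_n$ or of $p$ is a zero of $\Delta_n^{p,p}$. A common zero $x_0$ is a multiple one, because $\Delta_n^{p,p}(x)=o(x-x_0)$ there. Thus $\Delta_n^{p,p}$ has at least $2n|d|+r$ zeros on $\T$.

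By \eqref{eq:expand} and $\Delta_n^{p,p}\not\equiv0$, neither $p^u$ nor $p^s$ vanishes identically. For all but countably many $y\in(a,b)$, they therefore have no zeros on $\Im z=y$. For such $y$ and large $n$, Lemma~\ref{lem:count} gives
\[
2n|d|+r\le2n|d|-2\wind_yp^u-2\wind_yp^s.
\]
Both winding numbers are nonnegative by (Z1), so they vanish and $r=0$. By (Z1) again, $p^u$ and $p^s$ have no zeros in $\{\Im z\ge y\}\cup\{i\infty\}$. Finally, let $y\downarrow a$.
\end{proof}

\subsection{Monotonicity of long iterates}

\begin{proposition}\label{prop:gauge}
There is $P\in C^\omega(\T,\SL(2,\R))$, with columns in $\Gamma$, such that
\[
C_n(x)=P(x+n\alpha)^{-1}A_n(x)P(x)
\]
is strictly monotonic for all sufficiently large $n$.
\end{proposition}
\begin{proof}
The evaluation map $\Gamma\to\R^2$, $p\mapsto p(0)$, is injective by Lemma~\ref{lem:nonvanishing}, and hence bijective by Lemma~\ref{lem:dim}. Let $P$ be the matrix with columns in $\Gamma$ and $P(0)=I$. On $\Omega$ we have $\det P=\det(V^{-1}P)$, so $\det P$ extends holomorphically to $U_+$ and, by reflection, to $U_-$. A holomorphic function on the sphere is constant. Thus $\det P=1$, and
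\[
\det(C_n(z)v,w)=\Delta_n^{Pv,Pw}(z)\qquad(v,w\in\R^2).
\]

Fix $y\in(a,b)$. For each real unit vector $v$, Lemma~\ref{lem:nonvanishing} and (Z1) show that $(Pv)^u$ and $(Pv)^s$ are nonvanishing on $\Im z=y$, with winding number zero. They depend linearly on $v$, so by compactness their moduli on this circle lie in an interval $[K^{-1},K]$ independent of $v$. Take $n$ so large that $|\lambda_n|>K^2$ on $\Omega$. By Lemma~\ref{lem:count}, for all real unit vectors $v,w$, the function $\det(C_n(z)v,w)$ has exactly $2n|d|$ zeros in $|\Im z|<y$.

On the other hand, $\deg C_n=nd$. Lemma~\ref{lem:degree}, applied to the constant lines $\R v$ and $\R w$, gives at least $2n|d|$ distinct zeros on $\T$. Every zero is therefore simple. Given $x_0\in\T$ and a real unit vector $v$, choose $w$ parallel to $C_n(x_0)v$. Then $x_0$ is a zero, and its simplicity says that
\[
\det\bigl(C_n'(x_0)v,\,C_n(x_0)v\bigr)\ne0.
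\]
This is \eqref{eq:mono}.
\end{proof}

\section{The acceleration of monotonic cocycles}\label{sec:converse}

The converse implication is known \cite{AK15,Av15}, and we include a proof for completeness. The inequality in the next proposition is \cite[Proposition~2.2]{XX26}, and we prove it in essentially the same way. The equality rests on the principle, central to \cite{AK15}, that a complexified monotonic cocycle preserves a half-plane.

\begin{proposition}\label{prop:converse}
Let $\beta\in\R$, and let $C\in C^\omega(\T,\SL(2,\R))$ have degree $k$. For all sufficiently small $y\ge0$,
\begin{equation}\label{eq:lower}
L(\beta,C_y)\ge L(\beta,C)+2\pi|k|y,
\end{equation}
with equality if $C$ is strictly monotonic.
\end{proposition}
\begin{proof}
Choose $\sigma\in\{1,-1\}$ with $\sigma k=|k|$. For $\xi\in\C^2$, put
\[
\ell(\xi)=\xi_1-i\sigma\xi_2,\qquad H(\xi)=\sigma\det(\Re\xi,\Im\xi),
\]
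so that
\begin{equation}\label{eq:ell}
|\ell(\xi)|^2=\|\xi\|^2+2H(\xi)\le2\|\xi\|^2.
\end{equation}
Let $C_n$ denote the transfer matrices of $(\beta,C)$. For a real unit vector $v$, set $f(z)=\ell(C_n(z)v)$. On $\T$ we have $|f|=\|C_nv\|$ and $\wind_0f=-n|k|$. Jensen's formula on an annulus gives
\begin{equation}\label{eq:jensen}
\int_\T\log|f(x+iy)|\,dx\ge\int_\T\log\|C_n(x)v\|\,dx+2\pi n|k|y,
\end{equation}
with equality if $f$ has no zeros in $0\le\Im z\le y$.

For $M\in\SL(2,\C)$, the mean of $\log\|Mv\|$ over real unit vectors is $\log\|M\|+O(1)$, uniformly in $M$. Indeed, the quadratic form $\|Mv\|^2$ on $\R^2$ has trace at least $\|M\|^2$. Hence $\|M\|\,|\cos t|/\sqrt2\le\|Mv\|\le\|M\|$, where $t$ is the angle between $v$ and a leading eigenvector of the form. Now insert $|f|\le\sqrt2\|C_nv\|$ in \eqref{eq:jensen}, average over $v$, divide by $n$, and let $n\to\infty$. This proves \eqref{eq:lower}.

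Suppose that $C$ is strictly monotonic. For $\xi=u+iw$ with $u,w\in\R^2$, Taylor's formula gives
\[
H(C(x+iy)\xi)=H(\xi)+\sigma y\bigl[\det(Cu,C'u)+\det(Cw,C'w)\bigr]+O(y^2\|\xi\|^2),
\]
where $C$ and $C'$ on the right are evaluated at $x$. By \eqref{eq:mono} and compactness, the middle term is at least $cy\|\xi\|^2$ for some $c>0$. Thus there is $\eps>0$ such that $H(C(z)\xi)\ge H(\xi)$ for all $\xi$ and all $z$ with $0\le\Im z\le\eps$. On this strip $H(C_n(z)v)\ge H(v)=0$, so \eqref{eq:ell} gives $|f(z)|\ge\|C_n(z)v\|>0$. Hence \eqref{eq:jensen} is an equality for $0\le y\le\eps$, and the same averaging proves the reverse of \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\omega(\alpha,A)=|d|$, Proposition~\ref{prop:gauge} shows that the analytic gauge $B=P^{-1}$ makes all sufficiently long iterates strictly monotonic.

Conversely, let $C(x)=B(x+N\alpha)A_N(x)B(x)^{-1}$ be strictly monotonic. Condition \eqref{eq:mono} is $C^1$-open. We may therefore replace $B$ by $\widetilde B/\sqrt{\det\widetilde B}$, where $\widetilde B$ is a real trigonometric polynomial $C^1$-close to $B$. Then $C$ is analytic and has degree $Nd$. Since $B^{\pm1}$ are bounded near $\T$, we have $L(N\alpha,C_y)=NL(\alpha,A_y)$ for small $y$. Proposition~\ref{prop:converse} now gives $L(\alpha,A_y)=L(\alpha,A)+2\pi|d|y$ for small $y\ge0$, so $\omega(\alpha,A)=|d|$.
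\end{proof}

\appendix
\section{A finite Fourier normal form}\label{app:fourier}

For Diophantine frequencies, a suitable choice of $V$ removes the need to pass to an iterate.

\begin{proposition}
Suppose that $\omega(\alpha,A)=|d|>0$ and that, for some $c,\tau>0$, we have $|e^{2\pi ik\alpha}-1|\ge c|k|^{-\tau}$ for all integers $k\ne0$. Then $(\alpha,A)$ is real-analytically conjugate to a strictly monotonic trigonometric polynomial with Fourier support in $[-|d|,|d|]$.
\end{proposition}
\begin{proof}
On $\Omega$, write $\lambda(z)=\exp\bigl(-2\pi i|d|z+\sum_kg_ke^{2\pi ikz}\bigr)$. By the Diophantine condition, the series
\[
\gamma(z)=\sum_{k\ne0}\frac{g_k\,e^{2\pi ikz}}{e^{2\pi ik\alpha}-1}
\]
converges on $\Omega$. Shrink $\Omega$ so that $\gamma$ is bounded, and replace $V$ by $V\diag(e^\gamma,e^{-\gamma})$. The conclusions of Lemma~\ref{lem:frame} still hold, now with $\lambda(z)=e^{g_0-2\pi i|d|z}$.

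Let $P$ be given by Proposition~\ref{prop:gauge} for this frame. Then $W=V^{-1}P$ is a holomorphic map $U_+\to\SL(2,\C)$, and on $\Omega$,
\[
C(z):=P(z+\alpha)^{-1}A(z)P(z)=W(z+\alpha)^{-1}\diag\bigl(\lambda(z),\lambda(z)^{-1}\bigr)W(z).
\]
Thus $e^{2\pi i|d|z}C(z)$ extends holomorphically to $U_+$, so $C$ has no Fourier modes below $-|d|$. Since $C$ is real on $\T$, it has none above $|d|$. The count for the model case in the introduction shows that $C$ is strictly monotonic.
\end{proof}

\end{document}
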